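# Left to right, right to left: an elementary proof of the sequence reordering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinberger and Shomorony bounded the probability that maximum likelihood fails to reorder the fragments of a random sequence, given a noisy reference. We prove their theorem using only the union bound and the inequalities $\min(s,t)\le\sqrt{st}\le(s+t)/2$. After normalization, the Bhattacharyya weight of a wrong permutation is the geometric mean of two probability distributions. One draws the fragments from left to right and the other from right to left. The proof needs no cycle decomposition, linear algebra or entropy inequality. We also give short proofs of stronger forms of the other two theorems of their paper.

## 1. The theorem and its known proofs

Let $P(s,t)=P_X(s)W(t|s)$ be a distribution on a finite set $\mathcal X\times\mathcal Y$, with $P_X>0$. Let $(X_1,Y_1),\dots,(X_M,Y_M)$ be independent pairs of strings of length $L=\beta\log M$, each pair having law $p=P^{\otimes L}$. Here $M\ge2$ and logarithms are natural.

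A decoder sees the multiset of *fragments* $X_i$ and the ordered *reference* $Y=(Y_1,\dots,Y_M)$. It outputs a rearrangement $\hat X$ of the fragments. The maximum likelihood (ML) decoder maximizes $\prod_iW^{\otimes L}(Y_i|\hat X_i)$, breaking ties arbitrarily. Let $K$ be the number of positions with $\hat X_i\ne X_i$. The failure probabilities are
$$\mathsf{FP}(0)=\Pr(K\ge1),\qquad \mathsf{FP}(\xi)=\Pr(K\ge\xi M)\quad(0<\xi<1).$$

Define
$$d(s,s')=-\log\sum_t\sqrt{W(t|s)W(t|s')},\qquad e^{-2\psi}=\sum_{s,s'}P_X(s)P_X(s')e^{-2d(s,s')}.\tag{1}$$
The number $\psi$ is the constant $\psi_2(P_{XY})$ of [1], introduced there as the minimum over $Q$ of $\frac12D(Q\|P_X^{\otimes2})+\mathbb E_Qd$. Indeed, that objective equals $\psi+\frac12D(Q\|Q^*)$, where $Q^*$ is proportional to the summand $P_X(s)P_X(s')e^{-2d(s,s')}$. Put
$$\theta=e^{-L\psi},\qquad z=M\theta=M^{1-\beta\psi}.$$

**Theorem 1.** *If $\beta\psi>1$, then the ML decoder satisfies $\Pr(K\ge k)\le z^k/(1-z)$ for every integer $k\ge1$. In particular,*
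$$\mathsf{FP}(0)\le\frac{M^{2(1-\beta\psi)}}{1-z},\qquad \mathsf{FP}(\xi)\le\frac{\exp[-\xi M\log M\,(\beta\psi-1)]}{1-z}.$$

Since $z\to0$, this contains both parts of the main theorem of Weinberger and Shomorony [1, Theorem 1]. Their bound for $\xi>0$ has a factor $M^{O(1)}$ in place of $1/(1-z)$.

### Previous proofs

Related bounds for bee identification were obtained by Tandon, Tan and Varshney [3] for the binary symmetric channel, and by Tamir and Merhav [4] for symmetric channels. I know of two proofs for general $P$. Both use the union bound and the Bhattacharyya bound. The real task is then to show that a permutation moving $j$ points contributes at most $\theta^j$.

* **The entropy proof [1].** Decompose the permutation into cycles and apply the Donsker–Varadhan formula to each. Treat 3-cycles by Han's inequality. Treat longer cycles by symmetrizing, relaxing a constraint, and reducing to Markov chains.
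* **The spectral proof [2].** This earlier argument of Cullina, Mittal and Kiyavash, for database alignment, is the simplest I know in the literature. Decompose the permutation into cycles and write the Bhattacharyya sum as a product of traces of matrix powers. Evaluate the traces by the singular value decomposition, and compare $\ell^r$ norms of the singular values [2, Lemmas 2–4]. Their cycle mutual information $I_2^\circ(P)$ is $2\psi$. They state only exact recovery, but starting their final sum at $k$ gives Theorem 1.

### What is new

The main contribution is the proof in Section 2. It keeps the two standard outer steps and replaces everything between them by one pointwise identity, (3). The permutation is never decomposed: we ask only whether $\pi(i)$ lies to the left or right of $i$. Compared with [2], the cycle factorization, trace formula, singular value decomposition and norm comparison all disappear.

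Sections 3 and 4 are not needed for Theorem 1. They reprove Theorems 6 and 3 of [1], in each case with a hypothesis removed and a stronger conclusion.

## 2. Proof of Theorem 1

For fragments $u,v$, let $a(u,v)=\sum_w\sqrt{p(u,w)p(v,w)}$. This factors over the $L$ letters, so (1) gives $\sum_{u,v}a(u,v)^2=\theta^2$. Thus $a^2/\theta^2$ is a probability distribution on pairs. Write it as a marginal times a conditional:
$$a(u,v)^2=\theta^2\,\mu(v)\,\kappa(u|v).$$

Fix a permutation $\pi$, and let $S$ be the set of the $j$ points it moves. In this section, the vectors $x,y$ and all products are indexed by $S$. Let $E_\pi$ be the event that the order $(X_{\pi(i)})$ is at least as likely as the true order. Rearranging fragments preserves their source probability, so on $E_\pi$ we have $\prod p(X_i,Y_i)\le\prod p(X_{\pi(i)},Y_i)$. The smaller of two numbers is at most their geometric mean, so
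$$\Pr(E_\pi)\le\sum_{x,y}\prod_i\sqrt{p(x_i,y_i)\,p(x_{\pi(i)},y_i)}=\sum_x\prod_i a(x_i,x_{\pi(i)}).\tag{2}$$

Now draw a random vector $x$ one coordinate at a time, by this rule:

> If $x_{\pi(i)}$ has already been drawn, draw $x_i$ from $\kappa(\cdot\,|x_{\pi(i)})$. Otherwise draw $x_i$ from $\mu$.

Let $F$ be the law of $x$ when we go from left to right, and $G$ its law when we go from right to left. For each $i$, position $\pi(i)$ precedes $i$ in exactly one of the two orders. Therefore
$$F(x)G(x)=\prod_i\mu(x_i)\,\kappa(x_i|x_{\pi(i)})=\theta^{-2j}\prod_i a(x_i,x_{\pi(i)})^2,\tag{3}$$
where we used $\prod\mu(x_i)=\prod\mu(x_{\pi(i)})$. Hence
$$\sum_x\prod_i a(x_i,x_{\pi(i)})=\theta^j\sum_x\sqrt{F(x)G(x)}\le\theta^j\sum_x\frac{F(x)+G(x)}2=\theta^j.\tag{4}$$

If $K\ge k$, then $E_\pi$ occurs for some $\pi$ that moves at least $k$ points. At most $\binom Mj j!\le M^j$ permutations move exactly $j$ points, so
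$$\Pr(K\ge k)\le\sum_{j\ge k}M^j\theta^j=\frac{z^k}{1-z}.$$
For $\mathsf{FP}(0)$ take $k=2$, since a rearrangement cannot be wrong in exactly one position. For $\mathsf{FP}(\xi)$ take $k=\lceil\xi M\rceil$. ∎

**Example.** For the cycle $1\to2\to3\to1$, which needs a separate argument in [1], the two laws are
$$F=\mu(x_1)\,\mu(x_2)\,\kappa(x_3|x_1),\qquad G=\mu(x_3)\,\kappa(x_2|x_3)\,\kappa(x_1|x_2).$$

**Attribution.** Inequality (4) itself is known. It is [2, Lemma 4], and it is a special case of Finner's generalized Hölder inequality [5]. Exposing variables in order is the idea behind the entropy proofs of such inequalities (see Friedgut [6]), and splitting arcs into forward and backward ones is folklore. I have not seen them combined into the factorization (3).

## 3. Reconstruction with distortion

Let $\Delta:\mathcal X^2\to[0,\infty)$ be a distortion measure and let $N=ML$. For $\delta,\xi>0$, let $\mathsf{FP}(\delta,\xi)$ be the probability that the per-letter distortion between $X_i$ and $\hat X_i$ is at least $\delta$ for at least $\xi M$ positions $i$. Put
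$$d^*(\delta)=\min\{\mathbb E_Qd:\ \mathbb E_Q\Delta\ge\delta\},$$
where $Q$ ranges over distributions on $\mathcal X^2$. Write $H$ for the entropy of $P_X$, and $H_\alpha=\frac1{1-\alpha}\log\sum_sP_X(s)^\alpha$ for its Rényi entropy.

Theorem 6 of [1] states that $\mathsf{FP}(\delta,\xi)\to0$ if $\beta<1/H$ and $\xi d^*(\delta)>H$. Its proof counts rearrangements using Poissonization and concentration inequalities. It is enough to observe that all rearrangements are equally probable.

**Theorem 2.** *For all $M,L$ and $0<\rho<1$, the ML decoder satisfies*
$$\mathsf{FP}(\delta,\xi)\le\exp\big[-\rho N\big(\xi d^*(\delta)-H_{1-\rho}\big)\big].$$
*If $\xi d^*(\delta)>H$, the failure probability is therefore exponentially small in $N$, for every $\beta$.*

*Proof.* Condition on the source sequence $x$, and let $q(x)=P_X^{\otimes N}(x)$. Every rearrangement of $x$ also has probability $q(x)$, so there are at most $1/q(x)$ distinct ones.

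Let $x'$ be a rearrangement that counts as a failure. Since $d\ge0$, the sum of $d$ over the $N$ letter pairs of $(x,x')$ is at least $\xi Nd^*(\delta)$. The conditional probability that $x'$ is at least as likely as $x$ is thus at most
$$\sum_y\sqrt{W^{\otimes N}(y|x)\,W^{\otimes N}(y|x')}\le e^{-\xi Nd^*(\delta)}.$$
Apply the union bound and, as in Gallager [7], the inequality $\min(1,t)\le t^\rho$:
$$\mathsf{FP}(\delta,\xi)\le\sum_xq(x)\left(\frac{e^{-\xi Nd^*(\delta)}}{q(x)}\right)^{\rho}=e^{-\rho\xi Nd^*(\delta)+\rho NH_{1-\rho}}.$$
The last claim follows because $H_{1-\rho}\to H$ as $\rho\to0$. ∎

## 4. Lower bounds

**Theorem 3.** *Suppose $\beta\psi>1$ and $\psi<H_2/2$. As $M\to\infty$, every decoder satisfies*

(a) $\mathsf{FP}(0)\ge M^{2(1-\beta\psi)}e^{-O(\sqrt{\log M})}$;

(b) $\mathsf{FP}(\xi)\ge\exp\big[-\xi M\log M\,\big(\beta\psi-\psi/H+o(1)\big)\big]$ *for fixed* $0<\xi<1$.

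Theorem 3 of [1] also assumes $d<\infty$. It has $M^{o(1)}$ as the last factor in (a), and the weaker exponent $\beta\psi$ in (b). Part (b) narrows the gap to the exponent $\beta\psi-1$ of Theorem 1, but does not close it. The proof of (a) follows the pattern of [1, 2], which bound single swaps and their pairwise intersections.

By conditioning on any independent randomness, we may assume that the decoder is deterministic.

### One swap

Consider two fragments $u,v$ of length $n$, with references $w,w'$. Their probabilities before and after swapping $u$ and $v$ are
$$f_n=P^{\otimes n}(u,w)P^{\otimes n}(v,w'),\qquad g_n=P^{\otimes n}(v,w)P^{\otimes n}(u,w').$$
We claim that there are constants $c>0$ and $\sigma\ge0$, depending only on $P$, such that
$$b_n:=\sum_{u\ne v}\sum_{w,w'}\min(f_n,g_n)\ge c\,e^{-2n\psi-\sigma\sqrt n}.\tag{5}$$

We use the standard change of measure. By (1), $\nu=e^{2\psi}\sqrt{f_1g_1}$ is a probability distribution. The function $\ell=\frac12\log(f_1/g_1)$ is finite on its support. Swapping $u$ and $v$ preserves $\nu$ and negates $\ell$, so $\ell$ has mean zero under $\nu$. Let $\sigma^2$ be its variance, and let $\ell_1,\dots,\ell_n$ be independent copies. Summing over all $u,v,w,w'$ and using Jensen's inequality,
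$$\sum\min(f_n,g_n)=e^{-2n\psi}\,\mathbb E\,e^{-|\ell_1+\dots+\ell_n|}\ge e^{-2n\psi-\sigma\sqrt n}.$$

It remains to enforce $u\ne v$. The terms with $s=s'$ in (1) sum to $e^{-H_2}<e^{-2\psi}$. So there are letters $s\ne s'$ and $t$ with $c:=P(s,t)P(s',t)>0$. Fix the last letters of $(u,v,w,w')$ to be $(s,s',t,t)$, and apply the preceding bound to the other $n-1$ letters. This proves (5).

### Proof of (a)

For a transposition $\tau=(i\ i')$, let $A_\tau=E_\tau\cap\{X_i\ne X_{i'}\}$. By the symmetry between $f_L$ and $g_L$, we have $\Pr(A_\tau)\ge b_L/2$.

Write $p_\pi(x,y)=\prod_{i=1}^Mp(x_{\pi(i)},y_i)$. For distinct transpositions $\tau,\tau'$,
$$\Pr(A_\tau\cap A_{\tau'})\le\sum_{x,y}\sqrt{p_\tau\,p_{\tau'}}=\sum_{x,y}\sqrt{p_{\mathrm{id}}\,p_{\tau\tau'}},$$
where the equality comes from relabeling $x$. Each fixed point of $\tau\tau'$ contributes a factor of 1. By (4), the last sum is at most $\theta^3$ if the transpositions overlap, and at most $\theta^4$ otherwise.

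Let $U=\bigcup_\tau A_\tau$. Bonferroni's inequality and (5) give
$$\Pr(U)\ge\binom M2\frac{b_L}2-z^3-z^4\ge z^2e^{-O(\sqrt L)},$$
because $z=e^{-L(\psi-1/\beta)}$ is exponentially small in $L$.

For each observation, at most one configuration $(x,y)$ is decoded correctly. If that configuration lies in $U$, a swap produces a wrongly decoded one with the same observation and at least the same probability. Hence $\Pr(U\cap\{K=0\})\le\mathsf{FP}(0)$, and so $\Pr(U)\le2\,\mathsf{FP}(0)$. ∎

### Proof of (b)

We must force errors at both positions of many ambiguous pairs, and repeated fragments could prevent this. We therefore first use prefixes to separate the pairs from one another.

Fix $0<\varepsilon<1$ and set
$$m=\lceil\xi M/2\rceil,\qquad r=\lceil(1+\varepsilon)(\log M)/H\rceil,\qquad n=L-r.$$
For large $M$ we have $2m\le M$. Also $n\ge1$, because $\beta>1/\psi>2/H_2\ge2/H$.

By the law of large numbers, the source strings of length $r$ with probabilities in $[M^{-1-2\varepsilon},M^{-1-\varepsilon/2}]$ have total probability at least $1/2$ for large $M$. So there are eventually at least $M$ such strings. Choose $M-m$ of them. Let $T$ be the event that, among the length-$r$ prefixes of the fragments, the first $m$ chosen strings occur twice each and the others once each. Then
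$$\Pr(T)\ge\frac{M!}{2^m}\,M^{-(1+2\varepsilon)M}\ge M^{-2\varepsilon M}e^{-O(M)}.$$

On $T$, equal prefixes determine $m$ disjoint pairs of positions. Condition on all length-$r$ prefixes of fragments and references, and on all data at unpaired positions. The remaining data of the $m$ pairs are independent, each with law $f_n$. Keep only configurations in which the two fragments of each pair differ. All $M$ fragments are then distinct.

Swaps within pairs divide these configurations into classes of size $2^m$. All members of a class give the same observation, and hence the same output.

Consider a pair with fragments $u,v$. An output that agrees with each of the orders $(u,v)$ and $(v,u)$ in at least one position must be $(u,u)$ or $(v,v)$. This is impossible, since the output rearranges distinct fragments. So one of the two orders makes both positions wrong. Choosing such an order in every pair gives a member of the class with $K\ge2m\ge\xi M$.

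That member has conditional probability at least $\prod_{\text{pairs}}\min(f_n,g_n)$, and this product is constant on the class. Summing over classes gives
$$\mathsf{FP}(\xi)\ge\Pr(T)\,(b_n/2)^m.$$
By (5),
$$\log\mathsf{FP}(\xi)\ge-M\log M\left[\xi\psi\Big(\beta-\frac{1+\varepsilon}H\Big)+2\varepsilon+o(1)\right].$$
Since $\varepsilon$ is arbitrary, (b) follows. ∎
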